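\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=3.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Thinnest sphere coverings by zonotopal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 05B35, 11H31, 52C22}
\keywords{Lattice coverings, space-filling zonotopes, regular matroids}

\begin{document}

\begin{abstract}
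We show that, in every dimension, the regular permutohedron is the unique space-filling zonotope of given volume with the smallest circumradius. Consequently, $A_n^*$ gives the unique thinnest sphere covering among all lattices whose Voronoi cell is a zonotope.
\end{abstract}
\maketitle

\section{Introduction}

An old problem in the geometry of numbers asks how economically space can be covered by equal balls centered at the points of a lattice. Let $\Lambda$ be a lattice in $\R^n$ with Voronoi cell $P$. The smallest balls that cover have as their radius the circumradius $R(P)$, so the {\it covering density} of $\Lambda$ is
\[
    \Theta(\Lambda)=\omega_n\,\frac{R(P)^n}{\vol(P)},
\]
where $\omega_n$ is the volume of the unit ball. The Voronoi cell of the lattice $A_n^*$ is a regular permutohedron, and $\Theta(A_n^*)=\omega_n\rho_n$, where
\[
    \rho_n=\sqrt{n+1}\left(\frac{n(n+2)}{12(n+1)}\right)^{n/2}.
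\]
This lattice is optimal for $n=2,3,4,5$ by theorems of Kershner~\cite{Kershner}, Bambah~\cite{Bambah}, Delone and Ryshkov~\cite{DR}, and Ryshkov and Baranovskii~\cite{RB}, respectively. For $n=6$, it is beaten by a lattice of Vallentin~\cite{Vallentin}, which Garber~\cite{Garber} has recently shown to be optimal. The problem is open for $n\geq 7$; see~\cite[Chapter~2]{CS} and~\cite{SV} for background.

Within a restricted class, $A_n^*$ remains optimal in all dimensions. A lattice in $\R^n$ is {\it of Voronoi's first kind} if it is generated by $n+1$ vectors that sum to zero and have pairwise nonpositive inner products. The next result is due to Gameckii~\cite{Gameckii}; see also Bleicher~\cite{Bleicher} and Barnes and Dickson~\cite{BD}.

\begin{theorem}\label{thm: first kind}
    If $\Lambda$ is an $n$-dimensional lattice of Voronoi's first kind, then $\Theta(\Lambda)\geq\Theta(A_n^*)$.
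\end{theorem}

A {\it zonotope} is a Minkowski sum of finitely many segments, and it is {\it space-filling} if it tiles space by translations. A lattice is {\it zonotopal} if its Voronoi cell is a zonotope. The directions of the segments of a zonotope form a matroid, and McMullen~\cite{McMullen} proved that the zonotope is space-filling precisely when this matroid is regular. The lattices in Theorem~\ref{thm: first kind} are zonotopal and their matroids are graphic. From dimension four onward, there are other zonotopal lattices, such as the lattices of integer flows of nonplanar graphs.

Can one of these cover space more thinly than $A_n^*$? The results above rule this out for $n\leq 5$. As far as we know, the question was open for every $n\geq 6$, which is where $A_n^*$ first fails to be optimal among all lattices. The convexity method of Barnes and Dickson applies to one matroid at a time and does not compare different matroids. Our main result answers the question in a stronger form, since the zonotope is not required to be a Voronoi cell.

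\begin{theorem}\label{thm: main}
    For every positive integer $n$, every space-filling zonotope $Z$ in $\R^n$ satisfies
    \[
        R(Z)^n\geq \rho_n\vol(Z).
    \]
    Equality holds if and only if $Z$ is a regular permutohedron.
\end{theorem}

Thus the lattice covering problem for zonotopal lattices has the same solution in all dimensions.

\begin{theorem}\label{thm: lattices}
    If $\Lambda$ is an $n$-dimensional zonotopal lattice, then $\Theta(\Lambda)\geq\Theta(A_n^*)$. Equality holds if and only if $\Lambda$ is similar to $A_n^*$.
\end{theorem}

For cographic matroids, and hence for lattices of integer flows, the proof gives an exponential gap.

\begin{theorem}\label{thm: gap}
    There is a constant $c>0$ such that every $n$-dimensional zonotope $Z$ whose matroid is cographic satisfies $R(Z)^n\geq c\,(1.1)^n\rho_n\vol(Z)$.
\end{theorem}

As the diameter of a zonotope is twice its circumradius, Theorem~\ref{thm: main} is also an isodiametric inequality. Related inequalities are known in dimension three, where every convex body that tiles by translations is a zonotope. There, the regular permutohedron minimizes the mean width, by a theorem of L\'angi~\cite{Langi}, and the surface area, by recent work of Hales and Song~\cite{HS} and of Cesaroni and Novaga~\cite{CN}. In arbitrary dimension $n$, Jo\'os and L\'angi~\cite{JL} solved problems of this kind for zonotopes with $n$ or $n+1$ generators.

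We bound the circumradius from below by choosing a random point of the zonotope. In Section~\ref{sec: models}, we define a {\it sign model}, which is a rule for making this choice that depends only on the matroid. A single number, the cost of the model, then gives a bound for all zonotopes with that matroid. For graphic matroids, a random permutation supplies a model whose bound is sharp.

Seymour's decomposition theorem~\cite{Seymour} leaves two further tasks. The first is to pass through $3$-sums. The difficulty is that neither the volume nor the circumradius of a zonotope is determined by those of the two sides of a $3$-sum. We therefore require every model to have one fixed distribution on every triangle. In Section~\ref{sec: gluing}, we show that any two such models can be joined along a triangle, with a sharp bound on the resulting cost. The second task is to treat cographic matroids and $R_{10}$. We do this in Section~\ref{sec: cographic}, by representing the matroid with unit vectors and cutting them with a random hyperplane. That such unit vectors exist was proved by Alexeev and Brunyate~\cite{AB} for cographic matroids and by Melo and Viviani~\cite{MV}, who also glue along Seymour's decomposition, for all regular matroids. We need a quantitative version of the cographic case.

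\section{Preliminaries}\label{sec: preliminaries}

Our matroid terminology is that of Oxley~\cite{Oxley}. For symmetric matrices $A$ and $B$, we write $A\succeq B$ when $A-B$ is positive semidefinite.

\subsection{Unimodular systems and zonotopes}

A {\it system} is a finite set $V$ of nonzero, pairwise nonparallel vectors in a real vector space. We regard a system as unchanged when one of its vectors is replaced by its negative. The rank, bases, and triangles of $V$ are those of its vector matroid $M(V)$, and $V$ is {\it graphic} or {\it cographic} if $M(V)$ is. The system is {\it unimodular} if all of its bases generate the same lattice. In that case, every spanning subset of $V$ is unimodular, and the three vectors of a triangle sum to zero after suitable changes of sign. If $V$ is a unimodular system spanning $\R^n$, then $d(V)$ denotes the common absolute value of the determinants of its bases.

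The following facts are standard; see~\cite{BL} and~\cite[Section~6.6]{Oxley}.

\begin{proposition}\label{prop: unique}
    A matroid is simple and regular if and only if it is the matroid of a unimodular system. Moreover,
    \begin{enumerate}
        \item[(i)] a system whose matroid is regular becomes unimodular when its vectors are multiplied by suitable positive numbers; and
        \item[(ii)] every isomorphism between the matroids of two unimodular systems is induced, up to signs, by a linear isomorphism of their spans.
    \end{enumerate}
\end{proposition}

Let $\be_1,\dots,\be_{n+1}$ be the standard basis of $\R^{n+1}$, and let $H_n$ be the hyperplane on which the coordinates sum to zero. The {\it complete system}
\[
    \cK_n=\{\be_i-\be_j: 1\leq i<j\leq n+1\}
\]
spans $H_n$, is unimodular, and has matroid $M(K_{n+1})$. Its bases have Gram determinant $n+1$. By Proposition~\ref{prop: unique}, every graphic unimodular system of rank $n$ is contained in a linear image of $\cK_n$. A {\it regular permutohedron} is a polytope similar to $\sum_{v\in\cK_n}[-v/2,v/2]$. This last polytope has squared circumradius $n(n+1)(n+2)/12$ and volume $(n+1)^{n-1/2}$, so it attains equality in Theorem~\ref{thm: main}.

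By Proposition~\ref{prop: unique}, McMullen's theorem~\cite{McMullen} can be stated as follows.

\begin{theorem}\label{thm: McMullen}
    A zonotope in $\R^n$ is space-filling if and only if it is a translate of
    \[
        Z(V,x)=\sum_{v\in V}x_v[-v,v]
    \]
    for some unimodular system $V$ spanning $\R^n$ and some positive numbers $x_v$.
\end{theorem}

We also use the notation $Z(V,x)$ when some of the $x_v$ are zero. Shephard's formula~\cite{Shephard} states that $\vol(Z(V,x))=2^nd(V)\sum_B\prod_{v\in B}x_v$, where $B$ ranges over the bases of $V$. Hence, by the Cauchy--Binet formula,
\begin{equation}\label{eq: volume}
    \det\Bigl(\sum_{v\in V}x_v\,vv^\T\Bigr)=2^{-n}\,d(V)\vol(Z(V,x)).
\end{equation}

\subsection{Amalgams and Seymour's theorem}

Let $V_1$ and $V_2$ be unimodular systems in a common vector space, with spans $W_1$ and $W_2$. Let $W_0=W_1\cap W_2$ and $V_0=V_1\cap V_2$. Suppose that $W_0$ has dimension $t\leq 2$, that $V_0$ spans $W_0$, and that $V_0$ is a triangle if $t=2$. Then we call $V_1\cup V_2$ an {\it amalgam of order $t$}. It is {\it proper} if both $V_1$ and $V_2$ have rank greater than $t$. A simple binary matroid of rank $t$ has at most $2^t-1$ elements, so $V_i\cap W_0=V_0$ for each $i$. It follows that an amalgam is a system, and that each of its triangles lies in $V_1$ or in $V_2$.

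\begin{lemma}\label{lem: amalgam unimodular}
    Every amalgam is unimodular.
\end{lemma}

\begin{proof}
    Write a basis of $V_1\cup V_2$ as a disjoint union $B_1\cup B_2$ with $B_i\subseteq V_i$, and let $U_i$ be the span of $B_i$. Since $W_1+W_2=U_1\oplus U_2$ and $U_i\subseteq W_i$, we have
    \[
        W_0=(U_1\cap W_0)\oplus(U_2\cap W_0)\quad\text{and}\quad W_i=U_i+W_0.
    \]
    Each $U_i\cap W_0$ is spanned by vectors of $V_0$. This is clear unless $t=2$ and $U_i\cap W_0$ is one-dimensional. In that case, $U_i$ is a hyperplane of $W_i$ spanned by vectors of $V_i$, and every hyperplane of a binary matroid meets every triangle.

    Hence $V_0$ has a basis $B_0$ contained in $U_1\cup U_2$. As $V_1$ and $V_2$ are unimodular, each member of $B_0$ is an integer combination of $B_1$ or of $B_2$. Moreover, $B_0\cup B_i$ contains a basis of $V_i$. Therefore $B_1\cup B_2$ generates the same lattice as $V_1\cup V_2$.
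\end{proof}

We use Seymour's theorem in the following form, which goes back to Danilov and Grishukhin~\cite{DG}. For completeness, we derive it from the usual statement.

\begin{theorem}\label{thm: Seymour}
    Let $V$ be a unimodular system. Then $M(V)$ is graphic, cographic, or isomorphic to $R_{10}$, or $V$ is a spanning subset of a proper amalgam.
\end{theorem}

\begin{proof}
    Let $M=M(V)$, and suppose that $M$ is not graphic, cographic, or isomorphic to $R_{10}$. By~\cite{Seymour}, for some $t\in\{0,1,2\}$, the matroid $M$ is a $(t+1)$-sum of regular matroids $M_1$ and $M_2$. Their common ground set $E_0$ is empty, a single non-loop element, or a triangle, and each $E(M_i)-E_0$ has at least $2^t$ elements. Moreover, $r(M)=r(M_1)+r(M_2)-t$, and $M$ is obtained from the generalized parallel connection of $M_1$ and $M_2$ across $E_0$ by deleting $E_0$. As $M$ is simple and binary, $r(M_i)>t$ for each $i$.

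    Represent each $M_i$ by the vectors of a unimodular system $V_i$, repeating a vector for parallel elements. Glue the two spans along the subspaces spanned by $E_0$ so that, after changes of sign, the vectors representing $E_0$ agree. The result represents the generalized parallel connection; see~\cite{Brylawski} and~\cite[Section~11.4]{Oxley}. Thus $M$ is isomorphic to a spanning restriction of the matroid of the proper amalgam $V_1\cup V_2$. The theorem now follows from Lemma~\ref{lem: amalgam unimodular} and Proposition~\ref{prop: unique}.
\end{proof}

\subsection{Cographic systems}

We need two well-known facts about cographic matroids.

\begin{lemma}\label{lem: cubic}
    Every cographic unimodular system of rank $n\geq 2$ is a spanning subset of a cographic unimodular system that has at most $3n-3$ vectors, each of which lies in a triangle.
\end{lemma}

\begin{proof}
    Let the matroid be $M^*(G)$, where $G$ is connected. As this matroid is simple, $G$ is bridgeless and has minimum degree at least three. Suppose that a vertex has degree at least four, and choose a cycle through it. Replace the vertex by two vertices joined by a new edge, giving each at least two of the old half-edges and separating the two half-edges of the chosen cycle. The new graph is bridgeless, has minimum degree at least three, and has the same cycle rank $n$. Contracting the new edge restores $G$.

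    By repetition, we reach a bridgeless cubic graph $G'$ with $3n-3$ edges such that $M^*(G)$ is a spanning restriction of $M^*(G')$. The three edges at any vertex of $G'$ form a triangle of $M^*(G')$. A unimodular system representing the simplification of $M^*(G')$ therefore has the required properties.
\end{proof}

\begin{lemma}\label{lem: small rank}
    A cographic unimodular system of rank at most four is graphic or has matroid $M^*(K_{3,3})$.
\end{lemma}

\begin{proof}
    By Lemma~\ref{lem: cubic}, the system has at most nine vectors. By a theorem of Tutte~\cite{Tutte}, a regular matroid that is not graphic has $M^*(K_{3,3})$ or $M^*(K_5)$ as a minor. These matroids have nine and ten elements, respectively.
\end{proof}

\section{Sign models}\label{sec: models}

Let $V$ be a unimodular system with span $W$. Consider random signs $\eps=(\eps_v)_{v\in V}$ in $\{-1,1\}$, with the convention that $\eps_{-v}=-\eps_v$, together with a random vector $\xi\in W$ that takes finitely many values. The pair $(\eps,\xi)$ is a {\it sign model} for $V$ if
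\begin{enumerate}
    \item[(M1)] $\E[\eps_v\xi]=v$ for every $v\in V$;
    \item[(M2)] $(-\eps,-\xi)$ has the same distribution as $(\eps,\xi)$; and
    \item[(M3)] whenever $\{u,v,w\}$ is a triangle of $V$, signed so that $u+v+w=0$, the triple $(\eps_u,\eps_v,\eps_w)$ is uniformly distributed on the six nonconstant triples of signs.
\end{enumerate}
The {\it cost} of the model is $\det\E[\xi\xi^\T]$, where $\xi$ is written in coordinates with respect to a basis of $V$. As $V$ is unimodular, the choice of basis does not matter. If $W=\R^n$ and standard coordinates are used instead, then the cost is $\det\E[\xi\xi^\T]/d(V)^2$.

By (M1), a linear functional that always vanishes on $\xi$ vanishes on $V$. Hence $\E[\xi\xi^\T]$ is positive definite. Observe also that a sign model for $V$ restricts to a sign model, of the same cost, for every spanning subset of $V$.

The next lemma explains why we seek models of small cost. Its proof uses only (M1).

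\begin{lemma}\label{lem: cost bounds radius}
    Let $V$ be a unimodular system spanning $\R^n$, and let $(\eps,\xi)$ be a sign model for $V$ of cost $\Delta$. If $x_v\geq 0$ for all $v$, and $Z=Z(V,x)$ is $n$-dimensional, then
    \[
        R(Z)^n\geq\frac{n^{n/2}}{2^n\sqrt{\Delta}}\vol(Z).
    \]
    If equality holds, then the random point $z=\sum_{v\in V}\eps_vx_vv$ is a linear function of $\xi$, and $\E[zz^\T]$ is a positive multiple of the identity.
\end{lemma}

\begin{proof}
    Let $S=\E[\xi\xi^\T]$ and $L=\sum_{v\in V}x_vvv^\T$. By (M1), we have $\E[z\xi^\T]=L$. Choose an orthogonal matrix $O$ such that $LS^{-1/2}O^\T$ is symmetric and positive definite, and let $y=OS^{-1/2}\xi$. Then $\E[yy^\T]=I$.

    Since $z\in Z$ and $Z=-Z$, we have $|z|\leq R(Z)$. Thus the Cauchy--Schwarz inequality gives
    \begin{equation}\label{eq: CS}
        \E\langle z,y\rangle\leq\bigl(\E|z|^2\bigr)^{1/2}\bigl(\E|y|^2\bigr)^{1/2}\leq R(Z)\sqrt{n}.
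    \end{equation}
    On the other hand, $\det S=d(V)^2\Delta$. By the inequality of arithmetic and geometric means and~\eqref{eq: volume},
    \[
        \E\langle z,y\rangle=\tr\bigl(LS^{-1/2}O^\T\bigr)\geq n\left(\frac{\det L}{\sqrt{\det S}}\right)^{1/n}=n\left(\frac{\vol(Z)}{2^n\sqrt{\Delta}}\right)^{1/n}.
    \]
    The two estimates give the required inequality. If equality holds, then it holds in~\eqref{eq: CS}, so $z$ is a fixed positive multiple of $y$.
\end{proof}

For $n\geq 0$, define
\[
    \delta_n=\frac{3^n(n+1)^{n-1}}{(n+2)^n}.
\]
Then $\delta_0=\delta_1=1$ and $\delta_2=27/16$. For $n\geq 1$, we have
\begin{equation}\label{eq: rho delta}
    \frac{n^{n/2}}{2^n\sqrt{\delta_n}}=\rho_n.
\end{equation}
Hence the inequality in Theorem~\ref{thm: main} is a consequence of the following statement, which is proved in Section~\ref{sec: proofs}.

\begin{theorem}\label{thm: cheap models}
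    Every unimodular system of rank $n\geq 1$ has a sign model of cost at most $\delta_n$. If the system is not graphic, then it has a sign model of cost less than $\delta_n$.
\end{theorem}

We begin with the complete system. Let $\sigma$ be a uniformly random permutation of $\{1,2,\dots,n+1\}$, and let $\hat\sigma\in H_n$ have coordinates $\sigma(i)-(n+2)/2$. The {\it permutation model} is given by
\[
    \eps_{\be_i-\be_j}=\sgn(\sigma(i)-\sigma(j))\quad\text{and}\quad\xi=\frac{6}{n+2}\,\hat\sigma.
\]

\begin{lemma}\label{lem: permutation}
    The permutation model is a sign model for $\cK_n$ of cost $\delta_n$. Moreover, $\E[\xi\xi^\T]$ is a multiple of the identity on $H_n$.
\end{lemma}

\begin{proof}
    Let $v=\be_i-\be_j$. Interchanging $\sigma(i)$ and $\sigma(j)$ shows that $\E[\eps_v\hat\sigma]$ is a multiple of $v$. Its inner product with $v$ is $\E|\sigma(i)-\sigma(j)|$, which equals $(n+2)/3$. This gives (M1). Replacing $\sigma$ by $n+2-\sigma$ gives (M2). Condition (M3) holds because the six orderings of three values of $\sigma$ are equally likely.

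    By symmetry, $\E[\hat\sigma\hat\sigma^\T]$ is a multiple of the identity on $H_n$. As $|\hat\sigma|^2=n(n+1)(n+2)/12$, it follows that $\E[\xi\xi^\T]$ is $3(n+1)/(n+2)$ times the identity. A basis of $\cK_n$ has Gram determinant $n+1$, so the cost is $\bigl(3(n+1)/(n+2)\bigr)^n/(n+1)$, which is $\delta_n$.
\end{proof}

We shall also need the following property of these numbers.

\begin{lemma}\label{lem: convex}
    The ratio $\delta_n/\delta_{n-1}$ is strictly increasing in $n$ and tends to $3$. In particular, if $0\leq t<\min\{n_1,n_2\}$, then $\delta_{n_1}\delta_{n_2}/\delta_t<\delta_{n_1+n_2-t}$.
\end{lemma}

\begin{proof}
    Regard $n$ as a real variable. The second derivative of $\log\delta_n$ is $h(n+1)-h(n+2)$, where $h(s)=1/s+2/s^2$. This is positive for $n\geq 0$, so $\log\delta_n$ is strictly convex. The limit is clear from the definition of $\delta_n$.
\end{proof}

\section{The gluing theorem}\label{sec: gluing}

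In this section, we combine sign models across an amalgam. Conditions (M2) and (M3) ensure that the two models agree on the common part. They also ensure that the common signs predict the same vector on both sides, and this is what controls the cost. We first recall a standard inequality.

\begin{lemma}\label{lem: det submodular}
    If $S$ is positive definite and $P_1,P_2\succeq 0$, then
    \[
        \det(S+P_1+P_2)\det S\leq\det(S+P_1)\det(S+P_2).
    \]
\end{lemma}

\begin{proof}
    Since $S^{-1}\succeq(S+P_1)^{-1}$, we have
    \begin{align*}
        \frac{\det(S+P_1+P_2)}{\det(S+P_1)}&=\det\bigl(I+P_2^{1/2}(S+P_1)^{-1}P_2^{1/2}\bigr)\\
        &\leq\det\bigl(I+P_2^{1/2}S^{-1}P_2^{1/2}\bigr)=\frac{\det(S+P_2)}{\det S}.\qedhere
    \end{align*}
\end{proof}

\begin{theorem}\label{thm: gluing}
    Let $V_1\cup V_2$ be a proper amalgam of order $t$. If $V_1$ and $V_2$ have sign models of costs $\Delta_1$ and $\Delta_2$, then $V_1\cup V_2$ has a sign model of cost at most $\Delta_1\Delta_2/\delta_t$.
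\end{theorem}

\begin{proof}
    Let $\xi_1$ and $\xi_2$ be the random vectors of the two models, and let $V_0=V_1\cap V_2$. If $t=2$, then sign the vectors of $V_0$ so that they sum to zero. By (M2) and (M3), the tuple $\eta=(\eps_v)_{v\in V_0}$ has the same distribution in both models. We may therefore realize the two models on one probability space, so that they share $\eta$ and are conditionally independent given $\eta$. This defines $\eps_v$ for all $v\in V_1\cup V_2$.

    Let
    \[
        \xi_0=\begin{cases}
            0 & \text{if } t=0,\\
            \eps_vv & \text{if } V_0=\{v\},\\
            \frac34\sum_{v\in V_0}\eps_vv & \text{if } t=2.
        \end{cases}
    \]
    When $t=2$, condition (M3) gives $\E[\eps_u\eps_v]=-1/3$ for distinct $u,v\in V_0$. Hence, in all cases, $\E[\eps_v\xi_0]=v$ for every $v\in V_0$. We first show that
    \begin{equation}\label{eq: conditional}
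        \E[\xi_1\mid\eta]=\E[\xi_2\mid\eta]=\xi_0.
    \end{equation}
    The tuple $\eta$ takes $1$, $2$, or $6$ values according as $t$ is $0$, $1$, or $2$. The odd real functions of $\eta$ thus form a space of dimension $0$, $1$, or $3$, respectively. The signs $\eps_v$ with $v\in V_0$ have a nonsingular Gram matrix, so they are a basis of this space. By (M2), each coordinate of $\E[\xi_i\mid\eta]-\xi_0$ is an odd function of $\eta$. By (M1), it is orthogonal to all of these signs. Thus~\eqref{eq: conditional} holds.

    Let $\zeta_i=\xi_i-\xi_0$ for each $i\in\{1,2\}$, and let
    \[
        \xi=\xi_0+\zeta_1+\zeta_2.
    \]
    By~\eqref{eq: conditional} and conditional independence, $\zeta_2$ has mean zero given the whole of the first model. Hence $\E[\eps_v\xi]=\E[\eps_v\xi_1]=v$ for $v\in V_1$, and the same argument applies to $V_2$. So $(\eps,\xi)$ satisfies (M1). It inherits (M2) from the two models. It also inherits (M3), since every triangle lies in $V_1$ or $V_2$. Furthermore, $\xi_0$, $\zeta_1$, and $\zeta_2$ are pairwise uncorrelated.

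    It remains to bound the cost. Choose a basis $B_0$ of $V_0$, and extend it to a basis $B_0\cup B_i$ of $V_i$ for each $i$. We use coordinates with respect to the basis $B_0\cup B_1\cup B_2$ of $V_1\cup V_2$. Let $S_0$ be the $t\times t$ matrix $\E[\xi_0\xi_0^\T]$. If $t=1$, then $S_0=(1)$. If $t=2$, then
    \[
        S_0=\frac34\sum_{v\in V_0}vv^\T=\frac34\begin{pmatrix}2&1\\1&2\end{pmatrix}.
    \]
    Taking the empty determinant to be $1$, we have $\det S_0=\delta_t$ in each case.

    With rows and columns indexed by $B_0$ and $B_i$, write
    \[
        \E[\zeta_i\zeta_i^\T]=\begin{pmatrix}A_i&C_i\\C_i^\T&D_i\end{pmatrix},
        \quad\text{so that}\quad
        \E[\xi_i\xi_i^\T]=\begin{pmatrix}S_0+A_i&C_i\\C_i^\T&D_i\end{pmatrix}.
    \]
    The second matrix is positive definite, so $D_i$ is invertible. The first is positive semidefinite, so $P_i=A_i-C_iD_i^{-1}C_i^\T$ is too. Taking Schur complements, we obtain $\Delta_i=\det D_i\det(S_0+P_i)$. Likewise,
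    \begin{align*}
        \det\E[\xi\xi^\T]
        &=\det\begin{pmatrix}S_0+A_1+A_2&C_1&C_2\\C_1^\T&D_1&0\\C_2^\T&0&D_2\end{pmatrix}\\
        &=\det D_1\det D_2\det(S_0+P_1+P_2).
    \end{align*}
    By Lemma~\ref{lem: det submodular}, this is at most $\Delta_1\Delta_2/\delta_t$.
\end{proof}

\section{Sign models for cographic systems and $R_{10}$}\label{sec: cographic}

The goal of this section is the following result.

\begin{theorem}\label{thm: basic systems}
    Let $V$ be a unimodular system of rank $n$.
    \begin{enumerate}
        \item[(i)] If $V$ is cographic but not graphic, or if $M(V)\cong R_{10}$, then $V$ has a sign model of cost less than $\delta_n$.
        \item[(ii)] If $V$ is cographic and $n\geq 5$, then $V$ has a sign model of cost at most $C(1.21)^{-n}\delta_n$, where $C$ is an absolute constant.
    \end{enumerate}
\end{theorem}

An inner product on the span of a unimodular system $V$ is {\it normalized} if every vector of $V$ has length one. Melo and Viviani~\cite[Theorem~A]{MV} proved that there is always an inner product for which the vectors of $V$ are shortest nonzero vectors of the lattice that they generate. The cographic case, which is all that we need, is due to Alexeev and Brunyate~\cite{AB}. Scaling gives the following.

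\begin{theorem}\label{thm: normalized}
    Every unimodular system has a normalized inner product.
\end{theorem}

Let $\gamma(V)$ be the largest Gram determinant of a basis of $V$ over all normalized inner products. The maximum exists, since the positive semidefinite forms that take the value $1$ on all of $V$ form a compact set. Clearly, $\gamma$ does not decrease on passing to a spanning subset. We shall first bound the cost in terms of $\gamma(V)$, and then bound $\gamma(V)$.

\subsection{Signs from a random hyperplane}

The trace estimate in the next proof is equivalent to a lower bound of Shevchenko, K\"ogler, Hassani, and Mondelli~\cite{SKHM} on the error of reconstructing a Gaussian vector linearly from signs. Their argument uses an inequality of Khare~\cite{Khare}. We include a short direct proof.

\begin{lemma}\label{lem: Gaussian}
    A unimodular system $V$ with rank $n$ and $m$ vectors has a sign model of cost at most $\kappa^{-n}/\gamma(V)$, where
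    \[
        \kappa=\frac{2}{\pi}+\Bigl(1-\frac{2}{\pi}\Bigr)\frac{n}{m}.
    \]
\end{lemma}

\begin{proof}
    Identify the span of $V$ with $\R^n$, using a normalized inner product that attains $\gamma(V)$. Let $g$ be a standard Gaussian vector, and let $\eps_v=\sgn\langle g,v\rangle$. Three unit vectors that sum to zero lie in a plane at mutual angles of $2\pi/3$, so (M3) holds.

    We have $\E[\eps_vg]=\sqrt{2/\pi}\,v$. Let $\xi$ be obtained by projecting each coordinate of $\sqrt{\pi/2}\,g$ orthogonally, in $L^2$, onto the span of the signs. Then (M1) holds, and
    \[
        \xi=\sum_{v\in V}\eps_vb_v
    \]
    for some fixed vectors $b_v\in\R^n$. This gives (M2), so $(\eps,\xi)$ is a sign model.

    Let $\tau=\E|\xi|^2$, which is positive. By (M1),
    \begin{equation}\label{eq: trace}
        \tau=\sum_{v\in V}\langle b_v,\E[\eps_v\xi]\rangle=\sum_{v\in V}\langle b_v,v\rangle.
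    \end{equation}
    Next, recall the classical formula
    \[
        \E[\eps_u\eps_v]=\frac{2}{\pi}\arcsin\langle u,v\rangle=\sum_{i\geq 0}c_i\langle u,v\rangle^{2i+1},
    \]
    in which $c_0=2/\pi$, all $c_i$ are positive, and $\sum_{i\geq 0}c_i=1$. For each $i\geq 0$, define an operator on $(\R^n)^{\otimes(i+1)}$ by
    \[
        T_i=\sum_{v\in V}\bigl(b_v\otimes v^{\otimes i}\bigr)\bigl(v^{\otimes(i+1)}\bigr)^\T.
    \]
    Writing $\|\cdot\|$ for the Frobenius norm, we obtain
    \[
        \tau=\sum_{u,v\in V}\langle b_u,b_v\rangle\,\E[\eps_u\eps_v]=\sum_{i\geq 0}c_i\|T_i\|^2.
    \]
    Since the vectors of $V$ have length one,~\eqref{eq: trace} shows that every $T_i$ has trace $\tau$. The rank of $T_0$ is at most $n$, and the rank of every $T_i$ is at most $m$. An operator $T$ of rank at most $k$ satisfies $(\tr T)^2\leq k\|T\|^2$. Therefore
    \[
        \tau\geq\tau^2\left(\frac{c_0}{n}+\frac{1-c_0}{m}\right)=\frac{\kappa\tau^2}{n}.
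    \]
    Hence $\det\E[\xi\xi^\T]\leq(\tau/n)^n\leq\kappa^{-n}$. As $d(V)^2=\gamma(V)$, the lemma follows.
\end{proof}

\subsection{Normalized inner products with large determinant}

We start with the systems for which a good inner product can be written down.

\begin{lemma}\label{lem: explicit}
    Let $V$ be a unimodular system of rank $n$.
    \begin{enumerate}
        \item[(i)] If $V$ is graphic, then $\gamma(V)\geq(n+1)/2^n$.
        \item[(ii)] If $M(V)\cong M^*(K_{3,3})$, then $\gamma(V)\geq 81/256$.
        \item[(iii)] If $M(V)\cong R_{10}$, then $\gamma(V)\geq 16/81$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (i), take half of the standard inner product on $\cK_n$. For (ii) and (iii), suppose that $V$ has $m$ vectors and $b$ bases. Use coordinates with respect to a basis of $V$, and let $L=\sum_{v\in V}vv^\T$. By the Cauchy--Binet formula, $\det L=b$, and $v^\T L^{-1}v$ is the proportion of bases that contain $v$. Both matroids have transitive automorphism groups, so this proportion is $n/m$ for every $v$. Thus $(m/n)L^{-1}$ is the matrix of a normalized inner product, and $\gamma(V)\geq(m/n)^n/b$. The triple $(n,m,b)$ is $(4,9,81)$ for $M^*(K_{3,3})$ and $(5,10,162)$ for $R_{10}$.
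\end{proof}

Define $\beta_4=5/16$ and, for $n\geq 5$,
\[
    \beta_n=\frac34\Bigl(1+\frac{1}{3n-3}\Bigr)^{2-n}\beta_{n-1}.
\]

\begin{lemma}\label{lem: gamma cographic}
    If $V$ is a cographic unimodular system of rank $n\geq 4$, then $\gamma(V)\geq\beta_n$.
\end{lemma}

\begin{proof}
    We use induction on $n$. The case $n=4$ follows from Lemmas~\ref{lem: small rank} and~\ref{lem: explicit}, so let $n\geq 5$. By Lemma~\ref{lem: cubic}, we may assume that $|V|\leq 3n-3$ and that every vector of $V$ lies in a triangle. Identify the span of $V$ with $\R^n$, using a normalized inner product that attains $\gamma(V)$.

    Suppose that $X$ is a symmetric matrix with $v^\T Xv=0$ for all $v\in V$. Then $I+sX$ defines a normalized inner product whenever $|s|$ is small. By maximality, $\det(I+sX)$ has a local maximum at $s=0$, so $\tr X=0$. It follows that
    \begin{equation}\label{eq: identity}
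        I=\sum_{v\in V}y_v\,vv^\T
    \end{equation}
    for some real numbers $y_v$, which need not be positive. Taking traces gives $\sum_vy_v=n$. Hence there is a vector $w\in V$ with $y_w\geq n/(3n-3)$.

    For $v\in V-\{w\}$, let $\bar v$ be the orthogonal projection of $v$ onto $w^\perp$. These projections are nonzero. Once repetitions up to sign are discarded, they form a unimodular system $V'$ of rank $n-1$ whose matroid is the simplification of $M(V)/w$. Thus $V'$ is cographic. Since $|w|=1$, the bases of $V'$ have Gram determinant $\gamma(V)$ in the inner product inherited from $\R^n$.

    Now take a normalized inner product for $V'$ that attains $\gamma(V')$. It is given by a positive definite operator $Q$ on $w^\perp$ such that $\langle\bar v,Q\bar v\rangle=1$ for all $v\in V-\{w\}$, and
    \[
        \gamma(V')=\gamma(V)\det Q.
    \]
    By~\eqref{eq: identity}, the identity on $w^\perp$ equals $\sum_{v\neq w}y_v\bar v\bar v^\T$. Therefore $\tr Q=n-y_w$.

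    Choose $u\in V-\{w\}$ in a triangle with $w$. Then $\langle u,w\rangle=\pm 1/2$, so $|\bar u|^2=3/4$. In an orthonormal basis of $w^\perp$ that begins with $\bar u/|\bar u|$, the first diagonal entry of $Q$ is $4/3$. The other $n-2$ diagonal entries have sum
    \[
        n-y_w-\frac43\leq n-\frac{n}{3n-3}-\frac43=(n-2)\Bigl(1+\frac{1}{3n-3}\Bigr).
    \]
    By Hadamard's inequality and the inequality of arithmetic and geometric means,
    \[
        \det Q\leq\frac43\Bigl(1+\frac{1}{3n-3}\Bigr)^{n-2}.
    \]
    Since $\gamma(V')\geq\beta_{n-1}$ by induction, we conclude that $\gamma(V)\geq\beta_n$.
\end{proof}

The theorem of this section now reduces to arithmetic.

\begin{proof}[Proof of Theorem~\ref{thm: basic systems}]
    By Lemma~\ref{lem: Gaussian}, the system $V$ has a sign model of cost at most $\delta_n/p(V)$, where
    \[
        p(V)=\kappa^n\gamma(V)\delta_n.
    \]
    Let $m=|V|$. Since $2/\pi>7/11$ and $n\leq m$, we have $\kappa\geq\frac{7}{11}+\frac{4n}{11m}$. We shall use the values
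    \[
        \delta_4=\frac{125}{16},\qquad\delta_5=\frac{3^5\cdot 6^4}{7^5}>18.73,\qquad\frac{\delta_6}{\delta_5}=\frac{3\cdot 7^{10}}{8^6\cdot 6^4}>2.49.
    \]

    If $M(V)\cong R_{10}$, then Lemma~\ref{lem: explicit} gives
    \[
        p(V)\geq\Bigl(\frac{9}{11}\Bigr)^5\cdot\frac{16}{81}\cdot\delta_5>1.35.
    \]
    If $M(V)\cong M^*(K_{3,3})$, then it gives
    \[
        p(V)\geq\Bigl(\frac{79}{99}\Bigr)^4\cdot\frac{81}{256}\cdot\frac{125}{16}=\frac{4\,868\,760\,125}{4\,857\,532\,416}>1.
    \]

    By Lemma~\ref{lem: small rank}, we may now assume that $V$ is cographic and $n\geq 5$. As $m\leq 3n-3$,
    \[
        \kappa\geq\frac{25}{33}\Bigl(1+\frac{a}{n-1}\Bigr),\quad\text{where }a=\frac{4}{25}.
    \]
    The inequality $\log(1+s)\geq s/(1+s)$ shows that $(1+a/(n-1))^n\geq\exp(a)>1.17$. Hence, by Lemma~\ref{lem: gamma cographic}, we have $p(V)\geq p_n$, where
    \[
        p_n=1.17\Bigl(\frac{25}{33}\Bigr)^n\beta_n\delta_n.
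    \]
    Since $(25/33)^5>0.2495$ and $\beta_5=405/2197>0.1843$,
    \[
        p_5>1.17\cdot 0.2495\cdot 0.1843\cdot 18.73>1.
    \]
    For $n\geq 6$, we have $(1+1/(3n-3))^{n-2}<\exp(1/3)<1.4$, so
    \begin{equation}\label{eq: ratio}
        \frac{p_n}{p_{n-1}}>\frac{25}{44\cdot 1.4}\cdot\frac{\delta_n}{\delta_{n-1}}.
    \end{equation}
    By Lemma~\ref{lem: convex}, the right side of~\eqref{eq: ratio} is at least $(25\cdot 2.49)/(44\cdot 1.4)$, which exceeds $1$. Thus $p_n>1$ for all $n\geq 5$, and (i) holds. By the same lemma, the right side of~\eqref{eq: ratio} tends to $75/(44\cdot 1.4)$, which exceeds $1.21$. Hence $p_n/(1.21)^n$ is bounded below by a positive constant, and (ii) holds.
\end{proof}

\section{Proofs of the main theorems}\label{sec: proofs}

We first assemble the sign models, and then deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm: cheap models}]
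    We use induction on the rank $n$ of the system $V$. If $V$ is graphic, then it is a spanning subset of a linear image of $\cK_n$, so Lemma~\ref{lem: permutation} gives a model of cost $\delta_n$. Suppose that $V$ is not graphic. If $V$ is cographic or $M(V)\cong R_{10}$, then Theorem~\ref{thm: basic systems} gives a model of cost less than $\delta_n$.

    Otherwise, by Theorem~\ref{thm: Seymour}, the system $V$ is a spanning subset of a proper amalgam $V_1\cup V_2$, of order $t$, say. Let $n_i$ be the rank of $V_i$. Then $n=n_1+n_2-t$ and $t<n_i<n$. By induction, each $V_i$ has a model of cost at most $\delta_{n_i}$. By Theorem~\ref{thm: gluing}, the amalgam, and hence $V$, has a model of cost at most $\delta_{n_1}\delta_{n_2}/\delta_t$. This is less than $\delta_n$ by Lemma~\ref{lem: convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
    By Theorem~\ref{thm: McMullen}, we may assume that $Z=Z(V,x)$ for a unimodular system $V$. The inequality follows from Theorem~\ref{thm: cheap models}, Lemma~\ref{lem: cost bounds radius}, and~\eqref{eq: rho delta}. It is strict if $V$ is not graphic. We saw in Section~\ref{sec: preliminaries} that regular permutohedra attain equality.

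    Conversely, suppose that equality holds. Then $V$ is graphic. By adding vectors with weight zero, we may assume that $V$ is a linear image of $\cK_n$. Let $v_{ij}$ be the image of $\be_i-\be_j$, and let $x_{ij}$ be its weight. Apply Lemma~\ref{lem: cost bounds radius} to the permutation model. The equality statement of that lemma gives a linear map $F\colon H_n\to\R^n$ such that
    \begin{equation}\label{eq: linear}
        \sum_{i<j}\sgn(\sigma(i)-\sigma(j))\,x_{ij}v_{ij}=F\hat\sigma
    \end{equation}
    for every permutation $\sigma$. Moreover, both $\hat\sigma$ and $F\hat\sigma$ have second-moment matrices that are positive multiples of the identity, on $H_n$ and $\R^n$, respectively. Hence $F$ is a similarity.

    Fix $i<j$, and choose $\sigma$ with $\sigma(i)=\sigma(j)+1$. Interchanging these two values changes exactly one sign in~\eqref{eq: linear}, and it subtracts $\be_i-\be_j$ from $\hat\sigma$. Therefore $2x_{ij}v_{ij}=F(\be_i-\be_j)$. It follows that $Z$ is the image under $F$ of $\sum_{v\in\cK_n}[-v/2,v/2]$, so $Z$ is a regular permutohedron.
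\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lattices}]
    The Voronoi cell $P$ of $\Lambda$ is a space-filling zonotope. By Theorem~\ref{thm: main}, we have $\Theta(\Lambda)\geq\omega_n\rho_n=\Theta(A_n^*)$, with equality if and only if $P$ is a regular permutohedron. A lattice is generated by the reflections of the origin in the facet hyperplanes of its Voronoi cell. Thus $P$ is a regular permutohedron if and only if $\Lambda$ is similar to $A_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: gap}]
    Cographic matroids are regular, so $Z$ is space-filling. If $n\geq 5$, then Theorem~\ref{thm: basic systems}(ii), Lemma~\ref{lem: cost bounds radius}, and~\eqref{eq: rho delta} give
    \[
        R(Z)^n\geq C^{-1/2}(1.1)^n\rho_n\vol(Z).
    \]
    For $n\leq 4$, we use Theorem~\ref{thm: main}. Hence the theorem holds with $c=\min\{C^{-1/2},(1.1)^{-4}\}$.
\end{proof}

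\end{document}
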